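\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cone}{\mathcal{C}}

\begin{document}
\begin{center}
{\LARGE Fixed points and universality for the quantum Hall transition on hierarchical lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Chalker--Coddington model of the quantum Hall transition on a hierarchical lattice, where the law of the transmission probability satisfies an exact recursion. In 1997 Galstyan and Raikh, and Arovas, Janssen and Shapiro, predicted on numerical grounds that this recursion has a non-classical fixed point which governs a transition between two insulating phases. We prove that such a fixed point exists for every self-dual lattice and every diamond lattice. For diamonds with large branching number $b$ we prove the full scaling picture. There is exactly one critical energy. At that energy the transmission converges to a universal law. At all other energies there is exponential localization, and the localization length diverges like $|E-E_c|^{-\nu}$ with a universal exponent $\nu\sim \log b/(2\log\log b)$.
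\end{abstract}

\section{Introduction}

Let $G$ be a finite connected plane graph without loops, with two terminals $v_0$ and $v_1$ on its outer face. Each edge $e$ carries a transmission probability $T_e\in[0,1]$, and we write $R_e=1-T_e$, $\tau_e=\sqrt{T_e}$ and $\rho_e=\sqrt{R_e}$. A \emph{link} is a corner of $G$, directed clockwise around its vertex. At each end of an edge one link arrives and one leaves, and the outgoing amplitudes are obtained from the incoming ones by the matrix
\begin{equation}
S_e=\begin{pmatrix}\rho_e&\tau_e\\-\tau_e&\rho_e\end{pmatrix},
\end{equation}
whose rows and columns are indexed by the two ends of $e$. An outer corner at each terminal is cut into an incoming and an outgoing lead. Every other link $l$ multiplies the amplitude by a phase $z_l$, these phases being independent and uniform on the unit circle. This is the network model of Chalker and Coddington \cite{cc}. The four leads are related by a unitary $2\times2$ matrix. We denote by $T_G$ the probability of transmission from $v_0$ to $v_1$, and by $R_G=1-T_G$ that of reflection.

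When the $T_e$ are independent with law $\mu$, let $\RG\mu$ be the law of $T_G$. Starting from a single edge, replace every edge by a copy of $G$, and do this $n$ times. The phases of each copy can be absorbed into the adjoining links, so the transmission through the resulting hierarchical lattice has law $\RG^n\mu$. The initial laws of interest describe tunnelling at energy $E$ through saddle points of random height $V$:
\begin{equation}
\mu_E=\text{the law of } \bigl(1+e^{V-E}\bigr)^{-1}.
\end{equation}
The original model has $V=0$.

If every $T_e$ is $0$ or $1$ then the wave follows the boundary of the open cluster of $v_0$, and $T_G$ is the indicator that the open edges connect the terminals. Thus the \emph{classical} laws $\beta_p=p\delta_1+(1-p)\delta_0$ satisfy $\RG\beta_p=\beta_{h(p)}$, where $h$ is the crossing probability for bond percolation on $G$. We call $G$ \emph{admissible} if no single edge joins the terminals and no single edge separates them. In this case a theorem of Moore and Shannon \cite{ms} says that $h$ has exactly one fixed point $p_c$ in $(0,1)$, that $h'(p_c)>1$, and that every other orbit of $h$ tends to $0$ or $1$. So $\RG$ has three classical fixed points: the insulators $\delta_0$ and $\delta_1$, and the percolation point $\beta_{p_c}$.

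Two kinds of graph appear in the literature. Let $\iota$ be the involution $T\mapsto 1-T$. Applying $\iota$ at every edge turns the network of $G$ into that of its planar dual, and we call $G$ \emph{self-dual} if $\RG$ commutes with $\iota$. The main example is the five-edge Wheatstone bridge used by Galstyan and Raikh \cite{gr}. The other kind is the \emph{diamond} $\Diamond_b$, with $b\geq2$, used by Arovas, Janssen and Shapiro \cite{ajs}. It consists of $b$ paths of length $b$ in parallel, and gives the Migdal--Kadanoff renormalization with scale factor $b$. Parallel composition is series composition conjugated by $\iota$, so for the diamond
\begin{equation}\label{half}
\RG=\Phi^2,\qquad \Phi=\iota\circ\RG_{\rm path},
\end{equation}
where $\RG_{\rm path}$ is the map associated with a path of $b$ edges.

\begin{theorem}\label{exist}
Let $G$ be admissible.
\begin{enumerate}
\item[(i)] For every real random variable $V$ there is an energy $E$ such that
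\[
\inf_{n}\int T(1-T)\,d\RG^n\mu_E>0 .
\]
\item[(ii)] If $G$ is self-dual or is a diamond, then $\RG$ has a fixed point which gives no mass to $0$ or to $1$.
\end{enumerate}
\end{theorem}

For large diamonds we can describe the transition completely. Write $T_n$ for a random variable with law $\RG^n\mu_E$, and $R_n=1-T_n$. The distance between the terminals is then $b^n$.

\begin{theorem}\label{main}
For each sufficiently large $b$ there are an absolutely continuous fixed point $\mu_*$ of the map $\RG$ of $\Diamond_b$, and a number $\nu>0$, with the following property. If $\Ex e^{2|V|}\leq H$ and $b\geq b_0(H)$, then there is an energy $E_c$ such that:
\begin{enumerate}
\item[(i)] for each $E\neq E_c$ there is $\xi(E)\in(0,\infty)$ with
\[
-\frac1{\xi(E)}=\begin{cases}\lim_n b^{-n}\log\Ex\sqrt{T_n}&\text{if }E<E_c,\\ \lim_n b^{-n}\log\Ex\sqrt{R_n}&\text{if }E>E_c;\end{cases}
\]
\item[(ii)] $\RG^n\mu_{E_c}$ converges to $\mu_*$ in total variation;
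\item[(iii)] $\xi(E)\,|E-E_c|^{\nu}$ stays between two positive constants as $E\to E_c$.
\end{enumerate}
Neither $\mu_*$ nor $\nu$ depends on $V$, and
\begin{equation}\label{nu}
\nu=\frac{\log b}{2\log\lambda},\qquad \lambda=\log b-\tfrac52\log\log b+O(1).
\end{equation}
\end{theorem}

The fixed point equation for the bridge was derived in \cite{gr} and solved there approximately. It has since been iterated numerically with increasing precision; see Weymer and Janssen \cite{wj}, Cain and R\"omer \cite{cr}, and Shaw and R\"omer \cite{sr}. For the diamond, \cite{ajs} found the fixed point and one-parameter scaling numerically when $b=2$. For general $b$ that paper replaces the law of $T$ by a single typical value, which gives an exponent of order $\log b/\log\log b$. Theorem \ref{main} confirms this order for the exact recursion. We know of no earlier proof, for any of these lattices, that the predicted fixed point exists, that the critical energy is unique, or that the exponent exists. On the square lattice, Asch, Bourget and Joye \cite{abj} proved localization far from the transition. Our results concern hierarchical lattices only, and we do not prove the conclusions of Theorem \ref{main} for the bridge or for small $b$.

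In Section 2 we show that the percolation point is repelling, because tunnelling at pivotal edges multiplies the mean of $T(1-T)$ by $h'(p_c)$. This instability was seen numerically on the square lattice by Lee, Wang and Kivelson \cite{lwk}. Theorem \ref{exist} follows by a topological argument in the spirit of Browder's theorem on non-ejective fixed points \cite{br}.

The remaining sections concern the diamond. Series composition is convolution on the hyperbolic plane, an observation going back to Gertsenshtein and Vasil'ev \cite{gv}, and Section 3 uses it to treat the insulating phases. In Section 4 we find a convex set of laws on which the derivative of $\Phi$ expands one direction and contracts the others. The last two sections deduce Theorem \ref{main} by an invariant cone argument. A large branching number was used to control a random renormalization map by Collet and Eckmann \cite{ce}, in the case of a spin glass.

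\section{The classical fixed points}

Let $W$ be the matrix of amplitudes between the uncut links, and put $Q=\det(I-\operatorname{diag}(z)W)$. This polynomial is affine in each $z_l$ and equals $1$ at $z=0$. The transmission amplitude is $P/Q$, where $P$ is a polynomial in the $z_l$, $\tau_e$ and $\rho_e$, and the reflection amplitude has the same form. As power series in $z$, these amplitudes are sums over \emph{routes}, that is, sequences of consecutive links from one lead to another. For any values of the $T_e$ we have $Q\neq0$ almost surely. It follows that $\RG$ is continuous for the weak topology.

The second part of the next lemma is a fractional moment estimate of the kind introduced by Aizenman and Molchanov \cite{am}.

\begin{lemma}\label{routes}
Almost surely, $T_G>0$ if and only if the edges with $T_e>0$ connect the terminals, and $R_G>0$ if and only if the edges with $R_e>0$ contain a cutset between the terminals. If $G$ is admissible then
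\begin{equation}\label{frac}
\int T^{1/4}\,d\RG\mu\leq C_G\Bigl(\int T^{1/4}\,d\mu\Bigr)^2,
\end{equation}
and the same holds with $R$ in place of $T$.
\end{lemma}

\begin{proof}
A route passes from one vertex to another only by transmission. So the weight of a route from $v_0$ to $v_1$ contains $\tau_e$ for every $e$ in some path joining the terminals. Now divide the outer face in two by rays from the terminals through the cut corners. The two leads at $v_0$ lie in different parts, and a route changes face only by reflection. So the weight of a route from $v_0$ to $v_0$ contains $\rho_e$ for every $e$ in some cutset. This proves necessity.

Suppose conversely that the edges with $T_e>0$ connect the terminals. The route followed when all these edges are declared open has non-zero weight. Take a shortest route of non-zero weight. No other route of non-zero weight has the same monomial in $z$, since a different ordering of its links would provide a shortcut. Hence $P$ is a non-zero polynomial in $z$, and $T_G>0$ almost surely. Reflection is treated in the same way.

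For $z$ uniform on the circle, $\Ex|\zeta+\zeta' z|^{-1/2}\leq C|\zeta|^{-1/2}$ for all $\zeta,\zeta'$. Applying this to each phase in turn gives $\Ex|Q|^{-1/2}\leq C_G$. Since $P$ is $Q$ times the sum over routes, each of its monomials contains $\tau_e$ along a path, and so for at least two edges. Thus $|P|^{1/2}\leq C_G\sum_{e\neq f}(T_eT_f)^{1/4}$, which gives \eqref{frac}. For $R$ we use that every cutset has at least two edges.
\end{proof}

Call an edge $e$ \emph{$\epsilon$-pivotal} if every other $T_f$ is within $\epsilon$ of $0$ or $1$, and $e$ is pivotal for the connection of the terminals after these are rounded. The next two statements do not require $G$ to be admissible.

\begin{lemma}\label{pivot}
For every $\delta>0$ there is $\epsilon\in(0,\frac12)$ such that, for all values of the $T_e$, the average over the phases satisfies
\begin{equation}\label{piv}
\Ex[T_GR_G]\geq(1-\delta)\sum_e T_eR_e\,{\mathbf 1}(e\text{ is $\epsilon$-pivotal}).
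\end{equation}
\end{lemma}

\begin{proof}
If all edges other than $e$ are classical and $e$ is pivotal, then switching $e$ changes the pairing of the leads. The four strands at $e$ must therefore run directly to the four leads, and $T_G=T_e$.

Suppose first that every $T_f$ is close to its value in a classical configuration. We assume that this configuration does not connect the terminals; otherwise we exchange the roles of transmission and reflection. Let $a_f$ be the smaller of $\tau_f$ and $\rho_f$, the larger being $(1-a_f^2)^{1/2}$. Regard the transmission amplitude $\mathcal A(a,z)$ as an analytic function of real variables $a_f$ of either sign. Choose $\kappa>0$ so small that
\[
\Omega=\{z:|Q(0,z)|\geq\kappa\}
\]
has probability at least $1-\delta/2$. On $\Omega$ the first two derivatives of $\mathcal A$ in $a$ are uniformly bounded for small $a$. Moreover $\mathcal A(0,z)=0$, and $|\partial_f\mathcal A(0,z)|=1$ when $f$ is pivotal.

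Reversing the sign of $a_f$ amounts to multiplying $S_f$ on both sides by diagonal matrices of signs. These can be absorbed into the phases and the leads. At $a=0$ the operation leaves $S_f$ unchanged, so the resulting change of phases preserves $\Omega$. Hence $\Ex[|\mathcal A|^2;\Omega]$ is even in each $a_f$. Average it over all choices of signs and apply Bessel's inequality on the cube of signs. The coefficient of the sign of $a_f$ in $\mathcal A$ is $a_f(\partial_f\mathcal A(0,z)+O(|a|))$, so
\[
\Ex[T_G;\Omega]\geq(1-\delta/2)(1-O(|a|))\sum_{f\text{ pivotal}}a_f^2 .
\]
Also $R_G=1-O(|a|^2)$ on $\Omega$. Thus there is $\epsilon_1<\frac12$ such that \eqref{piv} holds for every $\epsilon<\epsilon_1$ whenever all the $T_f$ are within $\epsilon_1$ of $0$ or $1$.

In the remaining case some $T_e$ lies in $[\epsilon_1,1-\epsilon_1]$, and only that edge can contribute to the sum. For small $\epsilon$ the inequality then follows from the first paragraph and the uniform continuity of $\Ex[T_GR_G]$ as a function of the $T_f$.
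\end{proof}

Put $m(\mu)=\int T(1-T)\,d\mu$. This is continuous, is invariant under $\iota$, and vanishes exactly on the classical laws.

\begin{proposition}\label{repel}
If $0<p<1$ and $h'(p)>1$, then there are $\Lambda>1$ and a neighbourhood $\mathcal U$ of $\beta_p$ such that $m(\RG\mu)\geq\Lambda\, m(\mu)$ for all $\mu\in\mathcal U$.
\end{proposition}

\begin{proof}
The event that $e$ is $\epsilon$-pivotal is independent of $T_e$. As $\mu\to\beta_p$ its probability tends to the probability that $e$ is pivotal for percolation with parameter $p$. By Russo's formula these limits sum to $h'(p)$. Now integrate \eqref{piv}, with $(1-\delta)h'(p)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By \eqref{frac} the basins of attraction of $\delta_0$ and $\delta_1$ are open. Let $\mathcal N$ be the complement of their union, a compact set which $\RG$ maps into itself. The curve $E\mapsto\mu_E$ runs from $\delta_0$ to $\delta_1$, so it meets $\mathcal N$.

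The only classical law in $\mathcal N$ is $\beta_{p_c}$. By compactness there is $\epsilon>0$ such that $\mathcal N\cap\{m<\epsilon\}$ lies in the neighbourhood $\mathcal U$ of $\beta_{p_c}$, where $\RG$ increases $m$. On the compact set $\{m\geq\epsilon\}$ the function $m\circ\RG$ is positive by Lemma \ref{routes}, and so is at least some $\epsilon'>0$. Hence $m(\RG^n\mu)\geq\min(m(\mu),\epsilon')$ for all $\mu\in\mathcal N$ and all $n$. This proves (i).

For (ii), in the self-dual case let $F$ be $\RG$ acting on the $\iota$-invariant laws; here $p_c=\frac12$. For the diamond let $F$ be $\Phi$ acting on all laws. In that case $\Phi\beta_p=\beta_{1-p^b}$, so $p_c=1-p_c^b$ and $h'(p_c)=(bp_c^{b-1})^2$. Thus Proposition \ref{repel} applies to the path at $p_c$. In both cases $F$ is a continuous map of a compact convex set into itself, and $m\circ F\geq\Lambda m$ near $\beta_{p_c}$ for some $\Lambda>1$.

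By Schauder's theorem, for each $\gamma\in(0,1)$ there is a solution of
\[
\mu^{\gamma}=(1-\gamma)F\mu^\gamma+\gamma\delta_{1/2}.
\]
Any limit point $\mu$ as $\gamma\to0$ is fixed by $F$, and hence by $\RG$. It is not $\beta_{p_c}$, because for small $\gamma$ the inequality $m(\mu^\gamma)\geq(1-\gamma)\Lambda m(\mu^\gamma)+\gamma/4$ is impossible.

Lemma \ref{routes} gives $\mu\{1\}=h(\mu\{1\})$, so $\mu\{1\}$ is $0$, $p_c$ or $1$. Furthermore $\mu\{0\}=\mu\{1\}$ in the self-dual case, while $\mu\{0\}=\mu\{1\}^b$ for the diamond. The value $1$ would make the total mass too large, and the value $p_c$ would give $\mu=\beta_{p_c}$. So both atoms vanish.
\end{proof}

\section{The diamond: insulating phases}

From now on $G=\Diamond_b$, with $b$ large, and $\ell=\log b$. The constants $c$ and $C$, and those implied by $O$ and $\asymp$, are absolute unless a subscript indicates otherwise.

We describe a scatterer by its resistance $r=R/T\in[0,\infty]$, so that $\iota$ becomes $r\mapsto1/r$. Define $\eta=\eta(r)$ by $\cosh\eta=1+2r$. The rule for two scatterers in series, equation (8) of \cite{ajs}, reads
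\begin{equation}\label{cosine}
\cosh\eta=\cosh\eta_1\cosh\eta_2-\cos\theta\,\sinh\eta_1\sinh\eta_2,
\end{equation}
with $\theta$ uniform. This is the hyperbolic law of cosines. Writing $*$ for the corresponding convolution of laws, we have $\Phi\mu=\iota(\mu^{*b})$.

The spherical functions of the hyperbolic plane are, for $s\geq0$,
\begin{equation}\label{mehler}
\varphi_s(r)=P_{-\frac12+is}(1+2r)=\frac{\sqrt2}{\pi}\int_0^{\eta}\frac{\cos sv}{\sqrt{\cosh\eta-\cosh v}}\,dv,
\end{equation}
with $\varphi_s(0)=1$ and $\varphi_s(\infty)=0$. We abbreviate $\varphi_0$ to $\varphi$, and put $\hat\mu(s)=\int\varphi_s\,d\mu$. We use the following standard facts; see \cite{he,bh}. The transform determines $\mu$, and it turns convolution into multiplication. If $\mu\{\infty\}=0$ and $\hat\mu$ is integrable with respect to $\omega(dt)=2t\tanh(\pi t)\,dt$, then $\mu$ has the density
\begin{equation}\label{inv}
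r\mapsto\int_0^\infty\hat\mu(t)\varphi_t(r)\,\omega(dt).
\end{equation}
The function $\varphi$ is a complete elliptic integral. With $\chi(y)=y\log(e/y)$, which is increasing and concave on $[0,1]$, it satisfies
\begin{equation}\label{size}
\varphi(r)\asymp\chi(\sqrt T),\qquad 1-\varphi(r)\asymp\min(r,1).
\end{equation}

We need some further elementary bounds. From \eqref{mehler} we have $|\varphi_s|\leq\varphi$ and
\begin{equation}\label{quad}
0\leq\varphi-\varphi_s\leq\tfrac12s^2\eta^2\varphi\leq Cs^2\min(r,1).
\end{equation}
The kernel in \eqref{mehler} is at least $(2r)^{-1/2}$. Integrating $1-|\cos sv|$ against this bound gives, for some $c_0\in(0,1)$,
\begin{equation}\label{gap}
\varphi(r)-|\varphi_s(r)|\geq c_0\min(s^2r,1)\qquad\text{for }r\leq1.
\end{equation}
The kernel is increasing in $v$ and is at most $r^{-1/4}(\eta-v)^{-1/2}$. Splitting the integral at $\eta-1/s$, and using the second mean value theorem on the first part, gives $|\varphi_s(r)|\leq2(s^2r)^{-1/4}$. Since also $|\varphi_s|\leq1$,
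\begin{equation}\label{decay}
|\varphi_s(r)|\leq2(s^2r)^{-1/8}.
\end{equation}
Finally Legendre's equation says that $-r(1+r)\varphi_s'(r)=(\frac14+s^2)\int_0^r\varphi_s$. So $\varphi$ is decreasing, and
\begin{equation}\label{deriv}
-\varphi'(r)=\tfrac14+O(r),\qquad|\varphi_s'-\varphi'|\leq Cs^2 .
\end{equation}

The position of a law relative to the transition will be measured by
\[
u(\mu)=\hat\mu(0),\qquad\alpha(\mu)=b\bigl(1-u(\mu)\bigr).
\]

\begin{lemma}\label{rough}
For every law $\mu$,
\begin{equation}\label{power}
2^{-b}u(\mu)^b\leq u(\Phi^2\mu)\leq Cb\,u(\mu)^b .
\end{equation}
If $\alpha(\mu)>2\ell$ then $u(\Phi^{2j}\mu)\to0$ as $j\to\infty$, at a rate which does not depend on $\mu$. If $\alpha(\mu)<\ell/4$ then $\alpha(\Phi\mu)>2\ell$.
\end{lemma}

\begin{proof}
Let $g$ be the series composition of independent resistances $g_1,\dots,g_b$ with law $\Phi\mu$. Then $u(\Phi^2\mu)=\Ex\varphi(1/g)$ and $\Ex\varphi(1/g_i)=u(\mu)^b$. By \eqref{size}, $\varphi(1/g)\asymp\chi(\tanh(\eta(g)/2))$. The right side is an increasing concave function of $\eta(g)$ which vanishes at zero, so the triangle inequality gives the upper bound. With probability at least $2^{-b}$ all the angles in \eqref{cosine} have negative cosine. Then $g\geq g_1$, which gives the lower bound.

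If $\alpha(\mu)>2\ell$ then $u(\mu)^b\leq b^{-2}$, and so $u(\Phi^2\mu)\leq\frac12$. For $u\leq\frac12$ we have $Cb\,u^b\leq u^2$, which proves the second assertion.

For the third, \eqref{size} gives $1-\varphi(1/r)\geq c\varphi(r)^3$. By Jensen's inequality $\alpha(\Phi\mu)\geq cb\,u(\mu)^{3b}$, and this is at least $c\,b^{1/4}$ when $\alpha(\mu)<\ell/4$.
\end{proof}

\section{The critical region}

By Lemma \ref{rough}, an orbit which is attracted to neither insulator must keep $\alpha$ in the interval
\[
I=[\ell/4,\,2\ell].
\]
We will see that, after one step and rescaling, the laws on such an orbit are close to a fixed infinite measure $\Pi$. It is defined by
\[
\int F\,d\Pi=\frac1{c_*}\int_0^\infty F(1/r)\varphi(r)\,dr,
\]
with $c_*$ chosen so that $\int(1-\varphi)\,d\Pi=1$. Its density is of order $r^{-3/2}\log(1/r)$ near zero, and of order $r^{-2}$ near infinity.

Fix absolute constants
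\[
K=2+\int\bigl((1+2r)^{1/8}-1\bigr)d\Pi,\qquad A=4(96K+1)/c_0,
\]
and then $B\geq A$ so large that $\int_{[0,1]}\min(Br,1)\,d\Pi\geq2A$. Let $\G$ be the set of laws $\mu$ for which $\alpha=\alpha(\mu)$ belongs to $I$ and
\begin{gather}
b\int_{[0,1]}\min(Br,1)\,d\mu\geq A\alpha,\label{g1}\\
b\int\bigl((1+2r)^{1/8}-1\bigr)d\mu\leq K\alpha,\label{g2}\\
\int r^{-1/8}\,d\mu\leq b^{2K}.\label{g3}
\end{gather}
This set is convex and weakly compact, and its definition does not involve $V$.

\begin{lemma}\label{laplace}
Let $\mu\in\G$ and $Z=\int\hat\mu^b\,d\omega$. Then $Z\asymp e^{-\alpha}\alpha^{-3/2}$ and
\begin{equation}\label{moments}
\int t^{2j}|\hat\mu(t)|^{b-1}\,\omega(dt)\leq CZ\ell^{-j}\qquad\text{for }j=0,1,2.
\end{equation}
Moreover $|\hat\mu(t)|\leq t^{-1/8}$ for $t\geq t_1=(2b^{2K})^8$.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{decay} and \eqref{g3}. It makes the contribution of $t\geq t_1$ to all the integrals smaller than any fixed power of $b$.

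We have $\min(t^2r,1)\geq\min(t^2/B,1)\min(Br,1)$. So \eqref{gap} and \eqref{g1} give
\[
|\hat\mu(t)|\leq1-\frac\alpha b\Bigl(1+c_0A\min(t^2/B,1)\Bigr).
\]
On $[\sqrt B,t_1]$ it follows that $|\hat\mu|^{b-1}\leq Ce^{-\alpha}b^{-96K-1}$. This interval therefore contributes at most $Ce^{-\alpha}/b$, since $t_1^6\asymp b^{96K}$.

On $[0,\sqrt B]$ the same bound gives $|\hat\mu|^{b-1}\leq Ce^{-\alpha(1+ct^2)}$. By \eqref{quad} and \eqref{size} we also have $\hat\mu(t)\geq1-\alpha(1+Ct^2)/b>0$ there, and so $\hat\mu^b\geq ce^{-\alpha(1+Ct^2)}$. On this interval $\omega$ is comparable to $t^2dt$, and the claims reduce to Gaussian integrals.
\end{proof}

\begin{lemma}\label{invariant}
Let $\mu\in\G$ and $\alpha'=\alpha(\Phi\mu)$. Then
\begin{equation}\label{onedim}
\alpha'=c_*bZ\bigl(1+O(1/\ell)\bigr)\asymp b\,e^{-\alpha}\alpha^{-3/2}.
\end{equation}
If $\alpha'\in I$ then $\Phi\mu\in\G$.
\end{lemma}

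\begin{proof}
By \eqref{inv}, \eqref{quad} and \eqref{moments}, the density of $\mu^{*b}$ is $Z\varphi(r)(1+O(\eta(r)^2/\ell))$. Hence
\begin{equation}\label{profile}
\frac{d\Phi\mu}{d\Pi}(r)=c_*Z\Bigl(1+O\bigl(\eta(1/r)^2/\ell\bigr)\Bigr).
\end{equation}
The function $1-\varphi$ and the integrands of \eqref{g1} and \eqref{g2} remain $\Pi$-integrable when multiplied by $\eta(1/r)^2$. Integrating them against \eqref{profile} gives \eqref{onedim}. By the choice of $K$ and $B$, it also gives \eqref{g1} and \eqref{g2} for $\Phi\mu$.

The average of the right side of \eqref{cosine} over $\theta$ is $\cosh\eta_1\cosh\eta_2$. So Jensen's inequality and \eqref{g2} give
\[
\int r^{-1/8}\,d\Phi\mu\leq\int(1+2r)^{1/8}\,d\mu^{*b}\leq(1+K\alpha/b)^b\leq b^{2K}.\qedhere
\]
\end{proof}

To differentiate $\Phi$ we represent a law by the function $\Psi_\mu=b(1-\hat\mu)$. By \eqref{inv}, for $\mu\in\G$,
\begin{equation}\label{exact}
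\Psi_{\Phi\mu}(s)=b\int M(s,t)\bigl(1-\Psi_\mu(t)/b\bigr)^b\,\omega(dt),
\end{equation}
where
\[
M(s,t)=\int_0^\infty\bigl(1-\varphi_s(1/r)\bigr)\varphi_t(r)\,dr .
\]
Put $\psi(s)=\int(1-\varphi_s)\,d\Pi$, so that $M(s,0)=c_*\psi(s)$. From \eqref{quad} we obtain $\psi(s)=1+O(s^2)$ and $M(0,t)=c_*+O(t^2)$, and clearly $|M(0,t)|\leq c_*$.

The kernel $M$ is nearly of rank one, in the sense that
\begin{equation}\label{rank}
|M(s,t)-\psi(s)M(0,t)|\leq Cs^2t^2 .
\end{equation}
Indeed the function $k_s=(1-\varphi_s)-\psi(s)(1-\varphi)$ has $\int k_s\,d\Pi=0$ and $|k_s(r)|\leq Cs^2\min(r,1)$. The difference in \eqref{rank} is therefore $\int k_s(1/r)(\varphi_t-\varphi)(r)\,dr$, and \eqref{quad} applies.

For a continuous function $f$ on $[0,\infty)$ define
\[
x(f)=f(0),\qquad y(f)=\sup_{s>0}\frac{|f(s)-f(0)\psi(s)|}{s^2}.
\]
We work in the Banach space with norm $\|f\|=|x(f)|+y(f)$. Note that $x(\Psi_\mu)=\alpha(\mu)$ and $\|\Psi_\mu\|\leq C\alpha(\mu)$. The derivative of \eqref{exact} is the operator
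\[
L_\mu f(s)=-b\int M(s,t)\hat\mu(t)^{b-1}f(t)\,\omega(dt).
\]
For $\mu,\mu'\in\G$ let $L$ be the average of this operator over the segment joining $\mu$ to $\mu'$, and let $\bar\alpha$ be the average of $\alpha\circ\Phi$ over that segment. Then
\begin{equation}\label{diff}
\Psi_{\Phi\mu}-\Psi_{\Phi\mu'}=L(\Psi_\mu-\Psi_{\mu'}).
\end{equation}

\begin{proposition}\label{hyp}
With this notation, and writing $x=x(f)$ and $y=y(f)$,
\begin{equation}\label{matrix}
x(Lf)=-\bar\alpha\Bigl(x+O\bigl((|x|+y)/\ell\bigr)\Bigr),\qquad y(Lf)\leq C\bar\alpha\bigl(|x|/\ell+y/\ell^2\bigr).
\end{equation}
If $\Phi\mu$ and $\Phi\mu'$ also belong to $\G$, then $\bar\alpha\asymp\ell$. Finally
\begin{equation}\label{lip}
\|L_\mu-L_{\mu'}\|\leq C_b\|\Psi_\mu-\Psi_{\mu'}\| .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{matrix} for $L_\mu$, and then to average. We have
\[
M(0,t)f(t)=c_*x+O\bigl((|x|+y)t^2\bigr).
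\]
Also $\int\hat\mu^{b-1}d\omega=Z(1+O(\ell/b))$, by \eqref{moments} and the bound $1-\hat\mu(t)\leq C\ell(1+t^2)/b$. The first estimate now follows from \eqref{moments} and \eqref{onedim}. By \eqref{rank},
\[
y(L_\mu f)\leq Cb\int t^2|\hat\mu(t)|^{b-1}\bigl(|x|(1+t^2)+yt^2\bigr)\omega(dt),
\]
which gives the second.

The function $be^{-\alpha}\alpha^{-3/2}$ is monotone in $\alpha$. If it is of order $\ell$ at both ends of the segment then it is of order $\ell$ throughout, and so $\bar\alpha\asymp\ell$ by \eqref{onedim}.

For \eqref{lip}, apply the mean value theorem to $\hat\mu^{b-1}$. This bounds the left side by
\[
C_b\|\Psi_\mu-\Psi_{\mu'}\|\int(1+t^2)^3\max(|\hat\mu|,|\hat\mu'|)^{b-2}\,\omega(dt),
\]
and the integral is bounded on $\G$ by the last part of Lemma \ref{laplace}.
\end{proof}

Consider the cone
\[
\Cone=\{f:y(f)\leq\sqrt\ell\,|x(f)|\}.
\]
For $f\in\Cone$, \eqref{matrix} gives
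\begin{equation}\label{cone}
x(Lf)=-\bar\alpha\,x(f)\bigl(1+O(\ell^{-1/2})\bigr),\qquad y(Lf)\leq C|x(Lf)|/\ell .
\end{equation}
In particular $L\Cone\subseteq\Cone$. When $\bar\alpha\asymp\ell$ we have in addition
\begin{equation}\label{saddle}
|x(Lf)|\geq2|x(f)|\ \text{ for }f\in\Cone,\qquad y(Lf)\leq\tfrac12y(f)\ \text{ for }f\notin\Cone .
\end{equation}

\section{Convergence to the fixed point}

Now suppose that $\Ex e^{2|V|}\leq H$ and that $b$ is large in terms of $H$. Under $\mu_E$ the resistance is $r=e^{V-E}$. So $\alpha(\mu_E)$ is continuous and strictly decreasing from $b$ to $0$, and the set $J_0$ of energies at which it lies in $I$ is a compact interval.

\begin{lemma}\label{start}
If $E\in J_0$ then $\mu_E\in\G$. If $E<E'$ both belong to $J_0$, then $f=\Psi_{\mu_E}-\Psi_{\mu_{E'}}$ belongs to $\Cone$, and $x(f)\asymp\ell\,(E'-E)$.
\end{lemma}

\begin{proof}
Let $\bar r=\Ex r$. The hypothesis gives $\Ex r^2\leq H^2\bar r^2$ and $\Ex r^{-1/8}\leq C_H\bar r^{-1/8}$. By \eqref{size} and the Paley--Zygmund inequality, $\alpha\geq c_Hb\min(\bar r,1)$. Thus on $J_0$ we have $\bar r\leq C_H\ell/b$, and then \eqref{deriv} gives $\alpha=\frac14b\bar r(1+o(1))$ as $b\to\infty$.

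The integrand in \eqref{g1} is at least $Br-B^2r^2$, and the integrand in \eqref{g2} is at most $r/4$. Since $B\geq A$ and $K\geq2$, all three conditions defining $\G$ follow.

Next, $-\partial_E\Psi_{\mu_E}(s)=b\,\Ex[-r\varphi_s'(r)]$. By \eqref{deriv} this is $\alpha(1+o(1))$ at $s=0$, and it differs from its value at $s=0$ by $O(\alpha s^2)$. Integrating over $[E,E']$ gives the estimate for $x(f)$, together with $y(f)\leq Cx(f)$.
\end{proof}

Let $\Gamma$ be the set of laws whose entire orbit under $\Phi$ lies in $\G$. By \eqref{onedim}, every $\mu\in\Gamma$ has
\begin{equation}\label{alpha}
\alpha(\mu)=\ell-\tfrac52\log\ell+O(1).
\end{equation}
Write $\mu_n(E)=\Phi^n\mu_E$ and $\alpha_n(E)=\alpha(\mu_n(E))$, and let $J_n$ be the set of energies at which $\alpha_0,\dots,\alpha_n$ all lie in $I$. For $E\in J_n$, the laws $\mu_0(E),\dots,\mu_n(E)$ belong to $\G$ by Lemmas \ref{start} and \ref{invariant}.

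\begin{proposition}\label{unique}
Each $J_n$ is a compact interval on which $(-1)^{n+1}\alpha_{n+1}$ is strictly decreasing. There is exactly one energy $E_c$ with $\mu_{E_c}\in\Gamma$. The set $\Gamma$ contains exactly one fixed point $\mu_*$ of $\Phi$, and
\begin{equation}\label{rate}
\|\Psi_{\Phi^n\mu}-\Psi_{\mu_*}\|\leq C_b2^{-n}\qquad\text{for all }\mu\in\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Suppose inductively that $J_n$ is a compact interval which $\alpha_n$ maps onto $I$. For $E<E'$ in $J_n$ put $f_k=\Psi_{\mu_k(E)}-\Psi_{\mu_k(E')}$. Lemma \ref{start}, \eqref{diff} and \eqref{cone} show that $f_k\in\Cone$ and $(-1)^kx(f_k)>0$ for $k\leq n+1$. This is the asserted monotonicity.

By \eqref{onedim}, $\alpha_{n+1}>2\ell$ where $\alpha_n=\ell/4$, and $\alpha_{n+1}<\ell/4$ where $\alpha_n=2\ell$. As $\alpha_{n+1}$ is continuous, $J_{n+1}$ is a compact interval in the interior of $J_n$, and $\alpha_{n+1}$ maps it onto $I$. Hence $\bigcap_nJ_n$ is not empty.

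Now take any $\mu,\mu'\in\Gamma$ and put $f_n=\Psi_{\Phi^n\mu}-\Psi_{\Phi^n\mu'}$. If some $f_n$ were a non-zero element of $\Cone$, then by \eqref{saddle} $|x(f_k)|$ would at least double at every later step. This is impossible, since $|x(f_k)|\leq2\ell$. In view of Lemma \ref{start}, $\bigcap_nJ_n$ is therefore a single point $E_c$.

It also follows that each $f_n$ is zero or lies outside $\Cone$. So $|x(f_n)|\leq y(f_n)$, and \eqref{saddle} gives $\|f_n\|\leq C_b2^{-n}$. Taking $\mu'=\Phi\mu$ shows that $\Psi_{\Phi^n\mu}$ converges. Since $\G$ is compact and the transform determines the law, $\Phi^n\mu$ converges weakly to a law in $\G$. This limit is fixed by $\Phi$, and so belongs to $\Gamma$. Taking it for $\mu'$ gives \eqref{rate} and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: parts (i) and (ii)]
The set $\Gamma$ does not depend on $V$, so neither does $\mu_*$. By \eqref{rate}, the last part of Lemma \ref{laplace} and dominated convergence, the densities \eqref{inv} of $\mu_n(E_c)^{*b}$ converge pointwise to that of $\mu_*^{*b}$. Scheff\'e's lemma gives (ii), and shows that $\mu_*=\iota(\mu_*^{*b})$ is absolutely continuous.

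For $E\neq E_c$ let $N$ be the first $n$ with $\alpha_n(E)\notin I$. Put $N'=N$ if $\alpha_N(E)>2\ell$, and $N'=N+1$ otherwise. By Lemma \ref{rough}, $\alpha_{N'}(E)>2\ell$ in both cases. Monotonicity shows that $(-1)^N(\alpha_N(E)-\alpha_N(E_c))$ has the sign of $E_c-E$. Hence $N'$ is even for $E<E_c$ and odd for $E>E_c$.

Let $U_n=-\log u(\mu_n(E))$, which is finite because these laws have no atom at infinity. By \eqref{power}, $|U_{n+2}-bU_n|\leq C_b$. So the limit $\gamma=\lim_jb^{-j}U_{N'+2j}$ exists, and for every $j$
\[
|\gamma-b^{-j}U_{N'+2j}|\leq C_bb^{-j}.
\]
By Lemma \ref{rough}, $U_{N'+2j}\to\infty$ at a rate which does not depend on $E$. Thus $\gamma\geq c_b>0$. If $N\geq2$ then $\mu_{N'-2}(E)\in\G$, so that $U_{N'-2}\leq1$ and $\gamma\leq C_b$.

If $r$ has law $\RG^n\mu_E$ then $\Ex\varphi(r)=e^{-U_{2n}}$ and $\Ex\varphi(1/r)=e^{-bU_{2n-1}}$. By \eqref{size} and the concavity of $\chi$,
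\[
c\,\Ex\sqrt{T_n}\leq\Ex\varphi(r)\leq C\chi\bigl(\Ex\sqrt{T_n}\bigr),
\]
and the same holds for $R_n$ and $\varphi(1/r)$. This proves (i), with $\xi(E)=b^{\lfloor N'/2\rfloor}/\gamma$. In particular, for $E$ near $E_c$,
\begin{equation}\label{xi}
\xi(E)\asymp_bb^{N/2}.\qedhere
\end{equation}
\end{proof}

\section{The critical exponent}

It remains to estimate the exit time $N$. Write $L_*=L_{\mu_*}$, for which $\bar\alpha=\alpha(\mu_*)$, and let $\Sigma=\{f\in\Cone:x(f)=1\}$. For an operator $L$ as in Proposition \ref{hyp} define $L^\sharp f=Lf/x(Lf)$. By \eqref{cone}, $L^\sharp$ maps $\Sigma$ into itself and $y(L^\sharp f)\leq C/\ell$.

\begin{lemma}\label{eigen}
The map $L_*^\sharp$ contracts distances in $\Sigma$ by a factor of at most $\frac12$. Its fixed point $f_*$ satisfies $L_*f_*=-\lambda f_*$, with $\lambda$ as in \eqref{nu}.
\end{lemma}

\begin{proof}
Take $f,g\in\Sigma$ and put $k=f-g$, so that $x(k)=0$. Then
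\[
L_*^\sharp f-L_*^\sharp g=\frac{L_*k-x(L_*k)L_*^\sharp g}{x(L_*f)} .
\]
By \eqref{matrix}, $y(L_*k)\leq C\bar\alpha\|k\|/\ell^2$ and $|x(L_*k)|\leq C\bar\alpha\|k\|/\ell$. Also $|x(L_*f)|\geq\bar\alpha/2$. So the left side has norm at most $C\|k\|/\ell^2$. The fixed point has $y(f_*)\leq C/\ell$, and \eqref{matrix} gives $\lambda=\alpha(\mu_*)+O(1)$. Now use \eqref{alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: part (iii)]
Let $E\neq E_c$ be close to $E_c$, and put
\[
f_n=\Psi_{\mu_n(E)}-\Psi_{\mu_n(E_c)},\qquad x_n=x(f_n),\qquad g_n=f_n/x_n .
\]
For $n<N$ we have $f_{n+1}=L_nf_n$, where $L_n$ is the operator in \eqref{diff}, and $g_n\in\Sigma$. By \eqref{saddle}, $|x_{n+1}|\geq2|x_n|$ for $n\leq N-2$. Since $|x_{N-1}|\leq2\ell$, it follows that $\|f_n\|\leq C_b2^{n-N}$ for $n<N$. Combining this with \eqref{rate} and \eqref{lip} gives
\[
\|L_n-L_*\|\leq\epsilon_n,\qquad\text{where }\epsilon_n=C_b\bigl(2^{-n}+2^{n-N}\bigr).
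\]

By \eqref{cone} and \eqref{onedim}, $|x(L_ng)|$ lies between two positive constants depending only on $b$, for all $g\in\Sigma$. Hence Lemma \ref{eigen} gives
\[
\|g_{n+1}-f_*\|\leq\tfrac12\|g_n-f_*\|+C_b\epsilon_n ,
\]
and so $\sum_{n<N}\|g_n-f_*\|\leq C_b$. Now
\[
\frac{x_{n+1}}{x_n}=x(L_ng_n)=-\lambda+O_b\bigl(\epsilon_n+\|g_n-f_*\|\bigr).
\]
These ratios are bounded away from zero, and the errors have a bounded sum. Therefore $|x_N|\asymp_b\lambda^N|x_0|$.

We have $|x_0|\asymp\ell|E-E_c|$ by Lemma \ref{start}. Also $c\ell\leq|x_N|\leq b$, because $\alpha_N(E)\notin I$ while $\alpha_N(E_c)$ satisfies \eqref{alpha}. Thus $\lambda^N\asymp_b|E-E_c|^{-1}$. With $\nu=\log b/(2\log\lambda)$, the estimate \eqref{xi} becomes
\[
\xi(E)\asymp_b\lambda^{N\nu}\asymp_b|E-E_c|^{-\nu}.
\]
Since $\lambda$ is determined by $\mu_*$, the exponent does not depend on $V$.
\end{proof}

The argument also identifies the shape of the critical law. By \eqref{profile}, \eqref{onedim} and \eqref{alpha}, as $b\to\infty$ the density of the resistance under $\mu_*$ is
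\begin{equation}
\bigl(1+o(1)\bigr)\,\frac{\log b}{c_*\,b}\;r^{-2}\,P_{-1/2}(1+2/r),
\end{equation}
uniformly on each half-line $r\geq r_0>0$.

\end{document}
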